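# THE LIMITS OF INTERMEDIATE EFFICIENCY: POWER, CAPACITY AND MOST STRINGENT TESTS IN NONPARAMETRIC PROBLEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much power a nonparametric test must lose, relative to the Neyman–Pearson test, when the direction of the alternative is unknown and the level $\alpha$ tends to 0 at an intermediate rate. We first describe all power functions attainable near the Neyman–Pearson detection boundary, up to an error that does not depend on the sample size. We then show that, for an arbitrary bounded set $K$ of directions, the smallest possible maximal loss of power is $2\Phi(C/2z)-1+o(1)$. Here $z=\sqrt{2\log(1/\alpha)}$, and $C$ is the Shannon capacity of the Gaussian channel with inputs in $zK$. Capacity also determines the best intermediate efficiency that can be guaranteed over $K$. We obtain necessary and sufficient conditions for vanishing shortcoming, in both the uniform and the pathwise sense. For Sobolev classes we find exact constants, attained by rank tests, with a transition at smoothness $1/2$. For stochastic dominance in two or more dimensions we prove that no test has uniformly vanishing shortcoming.

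**Mathematics Subject Classification.** 62G10, 62G20, 62B10, 62C20.

*Key words and phrases.* Bayes factor, capacity, Kallenberg efficiency, metric entropy, most stringent test, rank test, redundancy, stochastic dominance, two-sample problem, vanishing shortcoming.

## 1 Introduction

The intermediate efficiency of Kallenberg (1983) compares tests when the level tends to 0 subexponentially and the alternative approaches the hypothesis in such a way that the power stays non-degenerate. Inglot, Ledwina and Ćmiel (2019) gave a pathwise variant of this notion. They used it to show that a weighted two-sample statistic is at least as efficient as the Kolmogorov–Smirnov statistic; see also Ćmiel et al. (2020). Such comparisons lead to a more basic question. How good can any single test be over a whole nonparametric class of alternatives?

The classical measure is the *shortcoming*, the difference between the largest power attainable at an alternative and the power of the given test. A test that minimizes the maximal shortcoming is called most stringent; cf. Wald (1943). At a fixed level, every test has appreciable local power in only finitely many orthogonal directions; see Janssen (2000).

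The picture changes when the level tends to 0. Oosterhoff and van Zwet (1972) and Kallenberg (1978) proved vanishing shortcoming for likelihood ratio tests in finite-dimensional families. Inglot and Ledwina (1996), Inglot et al. (1998) and Ducharme and Ledwina (2003) proved efficiency one or vanishing shortcoming for data-driven tests, under conditions on the alternatives and on their rate of convergence. These are sufficient conditions for particular tests. To our knowledge, neither a general necessary and sufficient condition nor the size of the unavoidable loss has been found.

We find both, without structural assumptions on the class. Let $K$ be a uniformly bounded set of unit directions, let $z=\sqrt{2\log(1/\alpha)}$, and let $C$ be the capacity of the Gaussian channel with inputs in $zK$. At standardized distance $z+t$ from the hypothesis, the Neyman–Pearson test has power $\Phi(t)+o(1)$. Theorem 2 shows that, throughout Kallenberg's range of levels, the best power that can be guaranteed over $K$ and the smallest maximal shortcoming are, respectively,

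$$\Phi\Big(t-\frac Cz\Big)+o(1)\qquad\text{and}\qquad 2\Phi\Big(\frac C{2z}\Big)-1+o(1).$$

Thus not knowing the direction costs exactly as much as dividing the level by $e^{C}$. It follows that efficiency one is attainable on $K$ if and only if $K$ is totally bounded. Vanishing shortcoming is attainable, for all intermediate levels, if and only if the metric entropy of $K$ is $o(\epsilon^{-2})$.

Several ingredients come from information theory. We use the identity between capacity and minimax redundancy, and the link between capacity and entropy; cf. Haussler (1997), Haussler and Opper (1997) and Yang and Barron (1999). Yang et al. (2018) relate the size of a code to a ratio of two Neyman–Pearson error probabilities. Grünwald et al. (2024) propose to choose a Bayes factor by minimizing the worst loss in its expected logarithm. Second-order results for composite hypotheses, such as those of Tomamichel and Hayashi (2018) and Harsha et al. (2024), concern models whose redundancy is logarithmic. In the minimax theory of signal detection, cf. Ingster and Suslina (2003), the classes are typically so large that the efficiency is 0.

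Redundancy is an expectation, whereas power is a probability. Our main technical step is to pass from one to the other for arbitrary classes, by two concentration inequalities for Bayes factors (Lemmas 3 and 4).

Section 2 contains the general results. Section 3 treats rank tests, smooth alternatives and stochastic dominance. All proofs are in Appendices A–G.

## 2 Power and capacity. General results and comments

### 2.1 Notation and definitions

Let $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ be independent samples from distributions $P$ and $Q$ on an arbitrary measurable space. Put $N=m+n$ and $\eta_N=m/N$, and write $Z_1,\dots,Z_N$ for the pooled sample in the above order. Fix a probability measure $H$. Let $\|\cdot\|$ be the norm of $L^2(H)$ and $\|\cdot\|_\infty$ the supremum norm.

An *alternative* is a measurable function $a$ with $\int a\,dH=0$, $\|a\|>0$ and $\|a\|_\infty\le1/2$. It represents the pair

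$$dP_a=[1-(1-\eta_N)a]\,dH,\qquad dQ_a=[1+\eta_Na]\,dH .$$

The paths of Inglot et al. (2019), with $\eta_N$ in place of its limit, correspond to $a=\theta_N\bar a$, where $\bar a$ is fixed and bounded.

Set $\Pi_a=P_a^m\times Q_a^n$ and $\Pi_0=H^N$, with expectations $E_a$ and $E_0$. Put $d_k=-n/N$ for $k\le m$ and $d_k=m/N$ for $k>m$. We write

$$\Lambda_a=\frac{d\Pi_a}{d\Pi_0}=\prod_{k=1}^N[1+d_ka(Z_k)],\qquad D(a)=E_a\log\Lambda_a,\qquad \sigma^2(a)=\operatorname{Var}_a\log\Lambda_a .$$

The standardized distance of $a$ from the hypothesis is $\rho(a)=\sqrt{2D(a)}$.

The null hypothesis is a set $\mathbb P_0$ of products $P\times Q$ that contains $H\times H$. Throughout, all alternatives under consideration satisfy

$$\int a\,dQ\le\int a\,dP\quad\text{for every }P\times Q\in\mathbb P_0. \tag{2.1}$$

For the hypothesis $P=Q$ this is no restriction. For the hypothesis that $X$ is stochastically smaller than $Y$, on any partially ordered space, it holds for all non-increasing $a$. By (2.1) and $1+x\le e^x$, the mean of $\Lambda_a$ is at most 1 everywhere on $\mathbb P_0$; cf. Turner et al. (2024).

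A *test* is a possibly randomized test $\varphi$ of level $\alpha$ on the whole of $\mathbb P_0$. The envelope power is $\beta^*(a)=\sup_\varphi E_a\varphi$. We put

$$L=\log(1/\alpha),\qquad z=\sqrt{2L}.$$

A *prior* is a finitely supported probability measure $\mu$ on alternatives. Its Bayes factor and its redundancy are

$$B_\mu=\int\Lambda_b\,d\mu(b),\qquad R_\mu(a)=E_a\log(\Lambda_a/B_\mu)\ge0 .$$

By Markov's inequality, the *Bayes factor test*, which rejects when $B_\mu\ge1/\alpha$, has level $\alpha$ for every $N$.

### 2.2 The attainable power functions

Let $\Phi$ be the standard normal distribution function, and define

$$\Psi_\mu(a)=\Phi\Big(\frac{D(a)-L-R_\mu(a)}{\sigma(a)}\Big).$$

**Theorem 1.** *There is an absolute constant $c$ with the following property. Let $m,n\ge1$, $\alpha\in(0,1)$ and $\gamma\in[0,1]$. Let $\mathcal A$ be any nonempty class of alternatives with $\rho(a)\le(1+\gamma)z$, and put $\epsilon=c(\gamma+z^{-1/2})^{1/6}$.*

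*(i) For every prior $\mu$ on $\mathcal A$ and every $a\in\mathcal A$, we have $|\Pi_a(B_\mu\ge1/\alpha)-\Psi_\mu(a)|\le\epsilon$.*

*(ii) For every test $\varphi$ there is a prior $\mu$ on $\mathcal A$ such that $E_a\varphi\le\Psi_\mu(a)+\epsilon$ for all $a\in\mathcal A$.*

**Remark 1.** The envelope rises from near 0 to near 1 in the range $\rho(a)=z+O(1)$. Hence one may let $\gamma\to0$ and still cover all alternatives with non-degenerate envelope power. On these alternatives the Bayes factor tests with the fixed threshold $1/\alpha$ form an asymptotically complete class, and their power is determined by the redundancy. No relation between $\alpha$ and $N$ is assumed, so exponentially small levels are included.

### 2.3 Computation of the smallest shortcoming

A *direction* is a bounded measurable function $u$ with $\int u\,dH=0$ and $\|u\|=1$ that satisfies (2.1). Consider levels $\alpha_N$ and nonempty sets of directions $K_N$ such that

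$$z_N\to\infty,\qquad z_N\sqrt{\frac N{mn}}\,\sup_{u\in K_N}\|u\|_\infty\to0 . \tag{2.2}$$

If $\eta_N\to\eta\in(0,1)$ and the directions are uniformly bounded, (2.2) says precisely that $\{\alpha_N\}$ belongs to Kallenberg's class

$$\mathbb L=\big\{\{\alpha_N\}:\alpha_N\to0,\ N^{-1}\log\alpha_N\to0\big\}.$$

Let $\mathcal A_N$ consist of all alternatives $tu$ with $t>0$ and $u\in K_N$. The maximin power at distance $r$ and the smallest maximal shortcoming are

$$\beta_N(r)=\sup_\varphi\inf_{a\in\mathcal A_N,\ \rho(a)=r}E_a\varphi,\qquad S_N=\inf_\varphi\sup_{a\in\mathcal A_N}[\beta^*(a)-E_a\varphi]. \tag{2.3}$$

**Definition 1.** Let $X$ be a random vector in a finite-dimensional subspace of $L^2(H)$, and let $\xi$ be an independent standard normal vector in that subspace. Denote by $G(X)=I(X;X+\xi)$ the mutual information. The *capacity* $\operatorname{Cap}(V)$ of a set $V\subset L^2(H)$ is the supremum of $G(X)$ over all $X$ taking finitely many values in $V$.

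**Theorem 2.** *Assume (2.2) and put $C_N=\operatorname{Cap}(z_NK_N)$.*

*(i) Suppose that $r_N\asymp z_N$ and $[r_N^2/2-\operatorname{Cap}(r_NK_N)]/L_N\to g$. Then $\beta_N(r_N)\to1$ if $g>1$, and $\beta_N(r_N)\to0$ if $g<1$.*

*(ii) For every real $t$,*

$$\beta_N(z_N+t)=\Phi(t-C_N/z_N)+o(1).$$

*(iii) We have*

$$S_N=2\Phi\Big(\frac{C_N}{2z_N}\Big)-1+o(1). \tag{2.4}$$

*If $C_N/\log z_N\to\infty$, then moreover*

$$S_N=[1+o(1)]\Big[2\Phi\Big(\frac{C_N}{2z_N}\Big)-1\Big]. \tag{2.5}$$

*A single sequence of Bayes factor tests attains (iii) and, for all $t$, (ii).*

**Remark 2.** For given $a$ and $\eta_N$, the quantity $\rho^2(a)$ is proportional to $N$, and the Neyman–Pearson test needs $\rho(a)\sim z$. Part (i) therefore identifies the best intermediate efficiency, relative to that test, which can be guaranteed over $K$. It is $z^2/r^2$, where $r$ solves $r^2/2-\operatorname{Cap}(rK)=L$. The formulas involve only the level and the Hilbert space geometry of $K$.

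Let $h(\epsilon)$ be the logarithm of the smallest number of $L^2(H)$-balls of radius $\epsilon$ that cover $K$.

**Corollary 1.** *Let $\eta_N\to\eta\in(0,1)$, and let $K_N=K$ be uniformly bounded.*

*(i) For any $\{\alpha_N\}\in\mathbb L$, we have $\beta_N((1+\gamma)z_N)\to1$ for all $\gamma>0$ if and only if $K$ is totally bounded.*

*(ii) We have $S_N\to0$ for all $\{\alpha_N\}\in\mathbb L$ if and only if $\epsilon^2h(\epsilon)\to0$ as $\epsilon\to0$.*

Inglot et al. (2000) showed that efficiency one and vanishing shortcoming are equivalent in regular cases. Corollary 1 shows exactly how the two requirements differ when they are imposed uniformly on a nonparametric class.

### 2.4 Pathwise variant

In the pathwise approach each direction is treated separately. For a sequence of tests $\varphi=\{\varphi_N\}$, put

$$S(\varphi,u)=\limsup_{N\to\infty}\ \sup_{t}\,[\beta^*(tu)-E_{tu}\varphi_N],$$

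where $t>0$ and $\|tu\|_\infty\le1/2$. For sets of directions $K$ and $\mathcal U$, define

$$\lambda(K)=\limsup_{N\to\infty}\frac{\operatorname{Cap}(z_NK)}{z_N},\qquad \lambda^*(\mathcal U)=\inf\Big\{\sup_j\lambda(K^{(j)}):\ \mathcal U=\bigcup_{j\ge1}K^{(j)}\Big\}.$$

The passage from $\lambda$ to $\lambda^*$ is the one that leads from box dimension to packing dimension.

**Theorem 3.** *Let $\eta_N\to\eta\in(0,1)$ and $\{\alpha_N\}\in\mathbb L$. For every nonempty set $\mathcal U$ of directions, not necessarily uniformly bounded,*

$$\min_\varphi\sup_{u\in\mathcal U}S(\varphi,u)=2\Phi\big(\lambda^*(\mathcal U)/2\big)-1 .$$

**Remark 3.** Apart from the verification of the level, the proofs of Theorems 1–3 use only $|d_k|\le1$. Taking $d_k=1$, and $N$ in place of $mn/N$, gives the same results for the one-sample test of fit to $H$.

**Remark 4.** The results have three limitations. The densities relative to $H$ are bounded. Attainability is proved under (2.1), so for stochastic dominance it concerns monotone directions, although the lower bounds on the shortcoming carry over to any larger class. Finally, the optimal priors come from an extremal problem, and we make no claim about their computation or about numerical accuracy at conventional levels.

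## 3 The smallest shortcoming in some two-sample problems

In this section $\eta_N\to\eta\in(0,1)$ and $\{\alpha_N\}\in\mathbb L$.

### 3.1 Rank tests

The tests of Section 2 may depend on $H$, which in a two-sample problem is unknown. On the real line this dependence can be removed at no cost.

Let $\mathbb P_0$ consist either of all pairs of equal continuous distributions, or of all pairs of continuous distributions under which $X$ is stochastically smaller than $Y$. In the second case let the directions be non-increasing. Take $H$ uniform on $[0,1]$. A rank test has the same power at $a$ as at $a\circ J$, for any continuous pooled distribution function $J$.

Extend each direction to an even function of period 2, and put

$$\omega_N^2(u)=\sup_{|y|\le N^{-1/2}}\int_0^1[u(x+y)-u(x)]^2dx,\qquad \omega_N=\sup_{u\in K_N}\omega_N(u).$$

**Theorem 4.** *Assume (2.2) and $\omega_N^2=O(N^{-1/2})$. Restrict $\varphi$ in (2.3) to rank tests, leaving $\beta^*$ unchanged. Then parts (i) and (ii) of Theorem 2 and formula (2.4) remain true. If also $(1+z_N^2\omega_N^2)\log z_N=o(C_N)$, then (2.5) remains true.*

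### 3.2 Smooth alternatives

Consider the hypothesis $P=Q$ of Section 3.1, and write $u(x)=\sum_{k\ge1}u_k\sqrt2\cos(\pi kx)$.

**Theorem 5.** *Fix $s>0$, $M>0$ and $M_0\ge2$. Let $K$ consist of all directions with $\sum_kk^{2s}u_k^2\le1+M$ and $\|u\|_\infty\le M_0$. Then*

$$C_N\sim s\Big[\frac{(2s+1)ML_N}{s}\Big]^{1/(2s+1)}. \tag{3.1}$$

*Consequently:*

*(i) if $s<1/2$, then $S_N\to1$;*

*(ii) if $s=1/2$, then $S_N\to2\Phi(\sqrt{M/8})-1$;*

*(iii) if $s>1/2$, then*

$$S_N\sim\frac{s}{2\sqrt\pi}\Big[\frac{(2s+1)M}{s}\Big]^{1/(2s+1)}L_N^{-(2s-1)/(4s+2)} .$$

*In each case the stated asymptotics are attained by rank tests.*

The pathwise problem has the same critical smoothness.

**Theorem 6.** *(i) There is a single sequence of rank tests such that $S(\varphi,u)=0$ for every direction with $\sum_kku_k^2<\infty$.*

*(ii) For every sequence of tests, the supremum of $S(\varphi,u)$ over the directions that are Hölder continuous with exponent $1/2$ equals 1.*

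Part (i) puts no restriction on the rate at which the alternatives approach the hypothesis. Part (ii) shows that no test, data-driven or otherwise, matches the Neyman–Pearson power along all continuous paths.

### 3.3 Stochastic dominance

Let $H$ be uniform on $[0,1]^p$ with the coordinatewise order. Let $\mathbb P_0$ assert that $P(U)\le Q(U)$ for every measurable upper set $U$. Let $K$ consist of all non-increasing directions with $\|u\|_\infty\le M_0$, where $M_0\ge2$.

This set is totally bounded for every $p$, and $h(\epsilon)=O(1/\epsilon)$ for $p=1$; cf. Gao and Wellner (2007). By Corollary 1, efficiency one is attainable in every dimension, and vanishing shortcoming is attainable on the line.

**Theorem 7.** *If $p=2$, then $\liminf_NS_N>0$. If $p\ge3$, then $S_N\to1$.*

## APPENDICES

The letter $c$ denotes positive absolute constants, which may change from line to line. We put $\|a\|_N^2=(mn/N)\|a\|^2=\sum_kd_k^2\|a\|^2$. When $a$ is fixed, we write $\ell=\log\Lambda_a$.

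### Appendix A: Lemmas 1, 2 and 3

**Lemma 1.** *For alternatives $a$ and $b$,*

$$E_a\frac{\Lambda_a}{\Lambda_b}\le e^{2\|a-b\|_N^2},\qquad E_a\sqrt{\frac{\Lambda_b}{\Lambda_a}}\le e^{-\|a-b\|_N^2/12},\qquad \operatorname{Var}_a\log\Lambda_b\le9\|b\|_N^2. \tag{A.1}$$

*With $\theta=\|a\|_\infty$, both $\rho(a)/\|a\|_N$ and $\sigma(a)/\|a\|_N$ lie between $(1-\theta)/(1+\theta)$ and its reciprocal. Moreover,*

$$\sup_x\Big|\Pi_a(\ell\ge x)-\Phi\Big(\frac{D(a)-x}{\sigma(a)}\Big)\Big|\le\frac c{\sigma(a)}, \tag{A.2}$$

$$\Pi_a(\ell\ge L)\le\beta^*(a)\le\Pi_a(\ell\ge L-\log z)+1/z. \tag{A.3}$$

**Proof.** The densities $f=1+d_ka$ and $g=1+d_kb$ take values in $[1/2,3/2]$. Hence

$$\int f^2/g\,dH\le1+2\|f-g\|^2,\qquad \int\sqrt{fg}\,dH\le1-\|f-g\|^2/12 .$$

Taking products over $k$ gives the first two bounds. The bounds on the variances follow from the mean value theorem and the identity

$$\operatorname{Var}_f\log g=\frac12\iint[\log g(x)-\log g(y)]^2f(x)f(y)\,dH(x)\,dH(y).$$

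The bound on $\rho$ follows from $f\log f-f+1=(f-1)^2/(2\zeta)$, with $\zeta$ between 1 and $f$. Relation (A.2) is the Berry–Esseen theorem for bounded summands. Finally, the test $\{\ell\ge L\}$ has level $\alpha$, and every test satisfies $E_a[\varphi;\ell<L-\log z]\le E_0\varphi/(\alpha z)\le1/z$. $\square$

For a prior $\mu$, the quantity $I_N(\mu)=\int R_\mu\,d\mu$ is the mutual information between the alternative and the sample. Let $\operatorname{Cap}_N(\mathcal A)$ be its supremum over priors on $\mathcal A$.

Part (i) of the next lemma is the redundancy–capacity theorem. Part (ii) applies the reverse information projection of Li and Barron (2000) to the measure $\varphi\,d\Pi_0$.

**Lemma 2.** *(i) Every prior $\mu$ satisfies $\sup_{\mathcal A}R_\mu\ge\operatorname{Cap}_N(\mathcal A)$. Some prior on $\mathcal A$ satisfies $\sup_{\mathcal A}R_\mu\le\operatorname{Cap}_N(\mathcal A)+1$.*

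*(ii) For every test $\varphi$ there is a prior $\mu$ on $\mathcal A$ such that*

$$E_a\varphi\le\Pi_a(\log B_\mu\ge L-\log z)+2/z\quad\text{for all }a\in\mathcal A. \tag{A.4}$$

**Proof.** For any prior $\mu'$ on $\mathcal A$,

$$\int R_\mu\,d\mu'=I_N(\mu')+E_0[B_{\mu'}\log(B_{\mu'}/B_\mu)]\ge I_N(\mu').$$

This proves the first claim.

Now consider the functionals $I_N(\mu)=\int D\,d\mu-E_0[B_\mu\log B_\mu]$ and $E_0[\varphi\log B_\mu]$. We have $2^{-N}\le B_\mu\le2^N$. So both functionals, and their second derivatives along segments of priors, are bounded by a number depending only on $N$. At a prior sufficiently close in value to the supremum, the derivative towards each point mass in $\mathcal A$ is therefore at most $\alpha$.

The derivatives towards $a$ are $R_\mu(a)-I_N(\mu)$ and $E_a[\varphi/B_\mu]-E_0\varphi$, respectively. The first gives the second claim of (i). The second gives $E_a[\varphi/B_\mu]\le2\alpha$, and hence $E_a[\varphi;B_\mu<1/(\alpha z)]\le2/z$. $\square$

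For fixed $a$ and $\mu$, put $W=\log(\Lambda_a/B_\mu)$, so that $E_aW=R_\mu(a)$. For a family of statistics $T_b$, write $\langle T_b\rangle=B_\mu^{-1}\int T_b\Lambda_b\,d\mu(b)$ for the posterior average. Jensen's inequality gives

$$E_a\exp(\langle T_b\rangle-W)\le E_a\int e^{T_b}\frac{\Lambda_b}{\Lambda_a}\,d\mu(b)=\int E_be^{T_b}\,d\mu(b). \tag{A.5}$$

**Lemma 3.** *If $\|a-b\|_N\le r$ for all $b$ in the support of $\mu$, then $R_\mu(a)\le2r^2$ and*

$$\operatorname{Var}_aW\le4r\sqrt{R_\mu(a)}.$$

**Proof.** Write $R=R_\mu(a)$. The bound $R\le2r^2$ follows from convexity and (A.1). If $R=0$, then $W=0$ almost surely, so assume $R>0$.

Put $q_{bk}=(1+d_kb)/(1+d_ka)$, which takes values in $[1/3,3]$. Then $e^{-W}=\int\prod_kq_{bk}(Z_k)\,d\mu(b)$. Define $W_k$ by deleting the $k$-th factor from the product. Since $E_aq_{bk}(Z_k)=1$, we have $E_ae^{W_k-W}=1$. Also $e^{W-W_k}=\langle1/q_{bk}(Z_k)\rangle$. The Efron–Stein inequality and $x^2\le e^x+e^{-x}-2$ yield

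$$\operatorname{Var}_aW\le\sum_kE_a(W-W_k)^2\le E_a\langle T_b\rangle,\qquad T_b=\sum_k\Big[\frac1{q_{bk}(Z_k)}-1\Big].$$

Under $\Pi_b$ the terms of $T_b$ are independent, centered and at most 2. Their variances add up to at most $2r^2$. Since $e^x\le1+x+x^2$ for $x\le1$, we get $E_be^{\tau T_b}\le e^{2\tau^2r^2}$ for $0<\tau\le1/2$.

By (A.5) and Jensen's inequality, $\tau E_a\langle T_b\rangle\le R+2\tau^2r^2$. The choice $\tau=\sqrt{R/(8r^2)}\le1/2$ proves the lemma. $\square$

### Appendix B: Proof of Theorem 1

We may assume that $z$ exceeds a large absolute constant. By (A.4), both parts follow once we show that

$$|\Pi_a(\log B_\mu\ge x)-\Psi_\mu(a)|\le c\kappa^{1/6}\quad\text{for }L-\log z\le x\le L, \tag{B.1}$$

where $\kappa=\gamma+z^{-1/2}$. Write $D=D(a)$ and $R=R_\mu(a)$. Lemmas 1 and 3 give

$$\sigma(a)\le cz,\qquad \operatorname{Var}_aW\le cz\sqrt R,\qquad \operatorname{Var}_a\log B_\mu\le cz^2 .$$

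The mean of $\log B_\mu=\ell-W$ is $D-R$.

If $D-R\le L-z^{3/2}$, Chebyshev's inequality shows that both terms in (B.1) are at most $c/z$.

Otherwise $D\ge L/2$, so $\sigma(a)\ge z/c$. Moreover, $R\le D-L+z^{3/2}\le c\kappa z^2$. For $y>0$, distinguish the cases $|W-R|\le y$ and $|W-R|>y$. By (A.2) and Chebyshev's inequality, the left side of (B.1) is at most

$$\frac{c(1+y+\log z)}z+\frac{cz^2\sqrt\kappa}{y^2}.$$

Taking $y=z\kappa^{1/6}$ proves (B.1). $\square$

### Appendix C: Lemmas 4 and 5

**Lemma 4.** *Let $\Gamma\ge\max\{1,\operatorname{Cap}_N(\mathcal A)\}$.*

*(i) There is a set $\mathcal N\subset\mathcal A$ with at most $e^{4\Gamma}$ elements such that each $b\in\mathcal A$ has some $b'\in\mathcal N$ with $\|b-b'\|_N^2\le72\Gamma$.*

*(ii) Let $\nu$ be uniform on $\mathcal N$, and let $\mu\ge\nu/2$ be a prior on $\mathcal A$. Then, for $a\in\mathcal A$ and $1\le x\le\Gamma$,*

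$$\Pi_a\big(|W-R_\mu(a)|>c\sqrt{\Gamma x}\big)\le2e^{-x}.$$

**Proof.** **Step 1. The net.** Suppose that $\lceil e^{4\Gamma}\rceil$ points of $\mathcal A$ have pairwise squared distances greater than $72\Gamma$. By (A.1), maximum likelihood among these points errs with probability at most $e^{4\Gamma-6\Gamma}<1/4$. Fano's inequality gives $\operatorname{Cap}_N(\mathcal A)\ge3\Gamma-\log2>\Gamma$, a contradiction. Thus a maximal separated set satisfies (i).

**Step 2. Exponential moments of posterior averages.** Call a statistic $T$ *tame* if $E_ae^{\kappa T}\le e^{c\Gamma}$ for some positive absolute constants $\kappa$ and $c$. By Hölder's inequality, sums of boundedly many tame statistics with bounded positive coefficients are tame.

By (A.1), $E_ae^W\le2|\mathcal N|\,E_a(\Lambda_a/\Lambda_{a'})\le e^{c\Gamma}$, so $W$ is tame. Hence (A.5) shows that

$$\sup_{b\in\mathcal A}E_be^{T_b}\le e^{c\Gamma}\quad\text{implies that }\langle T_b\rangle\text{ is tame}. \tag{C.1}$$

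Let $\hat a$ maximize $\Lambda_v$ over $v\in\mathcal N$. For $b\in\mathcal A$ we have $\Lambda_{\hat a}\ge\Lambda_{b'}$. The Cauchy–Schwarz inequality and (A.1) give

$$E_be^{\|\hat a-b\|_N^2/24}\le\sum_{v\in\mathcal N}e^{\|v-b\|_N^2/24}\,E_b\Big[\Big(\frac{\Lambda_v}{\Lambda_b}\Big)^{1/4}\Big(\frac{\Lambda_b}{\Lambda_{b'}}\Big)^{1/4}\Big]\le e^{c\Gamma}.$$

So $\|\hat a-a\|_N^2$ is tame, and by (C.1) so is $\langle\|\hat a-b\|_N^2\rangle$. Therefore $\langle\|a-b\|_N^2\rangle$ is tame.

Next let $U_b=\sum_kd_k^2(a-b)^2(Z_k)$. Its terms lie in $[0,1]$, where $e^x\le1+2x$. Hence $E_be^{U_b}\le e^{3\|a-b\|_N^2}$. Applying (C.1) to $U_b-3\|a-b\|_N^2$, we conclude that $\langle U_b\rangle$ is tame.

**Step 3. Concentration.** Let $W^{(k)}$ be obtained from $W$ by replacing $Z_k$ with an independent copy $Z_k'$. In the notation of Lemma 3,

$$e^{W-W^{(k)}}=\langle q_{bk}(Z'_k)/q_{bk}(Z_k)\rangle\in[1/9,9],\qquad |q_{bk}-1|\le2|d_k(a-b)| .$$

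It follows that

$$V:=\sum_kE_a\big[(W-W^{(k)})^2\mid Z_1,\dots,Z_N\big]\le c\,\langle U_b+\|a-b\|_N^2\rangle .$$

Thus $V$ is tame, with some constant $\kappa$. The exponential Efron–Stein inequality (Boucheron et al. (2003), Theorem 2) gives, for real $\tau$ with $\tau^2<\kappa$,

$$\log E_ae^{\tau(W-E_aW)}\le\frac{\tau^2}{\kappa-\tau^2}\log E_ae^{\kappa V}.$$

For $\tau=\pm\sqrt{\kappa x/(2\Gamma)}$ the right side is at most $cx$. Markov's inequality proves (ii). $\square$

We need three facts about Gaussian information. First, $G(X)\le E\|X-EX\|^2/2$. Second, $s\mapsto G(\sqrt sX)$ is non-decreasing and concave (Guo et al. (2005)), so

$$G(X)\le G(\sqrt sX)\le sG(X)\quad\text{for }s\ge1. \tag{C.2}$$

Third, for arbitrarily dependent $X$ and $X'$, and $0<\epsilon<1$,

$$G(X')\le\frac{G(X)}{1-\epsilon}+\frac{E\|X'-X\|^2}{2\epsilon}. \tag{C.3}$$

To see this, write $X'+\xi$ as the sum of $X+\sqrt{1-\epsilon}\,\xi_1$ and $X'-X+\sqrt\epsilon\,\xi_2$, with independent noises. The information carried by these two channels together is at most the sum of their separate informations.

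By (C.3), capacity is unchanged on taking the closure. It is also unchanged if bounded finite-dimensional $X$ are allowed in Definition 1.

Write $\mathcal S(r)=\{a\in\mathcal A_N:\rho(a)=r\}$ and $\mathcal B(r)=\{a\in\mathcal A_N:\rho(a)\le r\}$.

**Lemma 5.** *Assume (2.2) and $r_N\asymp z_N$. For $\mathcal A=\mathcal S(r_N)$ and for $\mathcal A=\mathcal B(r_N)$,*

$$\operatorname{Cap}_N(\mathcal A)=[1+o(1)]\operatorname{Cap}(r_NK_N)+O(\log z_N).$$

**Proof.** By (2.2) and Lemma 1, $\theta:=\sup_{\mathcal A}\|a\|_\infty\to0$. Hence $\rho(a)\sim\sigma(a)\sim\|a\|_N$ uniformly on $\mathcal A$. The function $t\mapsto D(tu)$ is continuous, convex and increasing. For large $N$ it reaches $r_N^2/2$ for every $u\in K_N$.

**Step 1. Comparison with a Gaussian channel.** Let $a$ have any prior on $\mathcal A$, and put $v=E\|a-Ea\|^2$. Taylor's formula gives

$$\frac{d_k^2v}{2(1+\theta)}\le I(a;Z_k)\le\frac{d_k^2v}{2(1-\theta)}.$$

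On the other hand, if $\|X\|\le w$, then $G(X)\ge(1-w^2)E\|X-EX\|^2/2$. Indeed, put $y=x-EX$. By the variational formula and Hoeffding's lemma, the Kullback–Leibler divergence of $x+\xi$ from $X+\xi$ is at least

$$y\cdot x-\log Ee^{y\cdot(X+\xi)}\ge(1-w^2)\|y\|^2/2 .$$

Let $s_-=1/(1+\theta)$ and $s_+=1+3\theta$. For $\theta\le1/4$ and every prior on $\mathcal A$, these bounds give

$$G(\sqrt{s_-}\,d_ka)\le I(a;Z_k)\le G(\sqrt{s_+}\,d_ka).$$

We replace the observations by Gaussian ones, one at a time, as in the comparison of channels of Körner and Marton (1977). At each stage we use the chain rule and apply the last display to the posterior given the other observations. Since $\sum_kd_k^2=mn/N$, sufficiency and (C.2) yield

$$\operatorname{Cap}_N(\mathcal A)=[1+O(\theta)]\operatorname{Cap}(V),\qquad V=\sqrt{mn/N}\,\mathcal A .$$

**Step 2. The radial coordinate.** There are $r_-\sim r_+\sim r_N$ with two properties. Every point of $V$ has the form $ru$ with $u\in K_N$ and $0\le r\le r_+$. For each $u\in K_N$, the set $V$ contains a point $r(u)u$ with $r(u)\ge r_-$.

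Let $X=rU$ take values in $V$. Conditioning on $\lfloor r\rfloor$ gives $G(\lfloor r\rfloor U)\le\log(r_++1)+\operatorname{Cap}(r_+K_N)$. By (C.3),

$$\operatorname{Cap}(V)\le\frac{\operatorname{Cap}(r_+K_N)+\log(r_++1)}{1-\epsilon}+\frac1{2\epsilon}. \tag{C.4}$$

This uses only the first property of $V$.

Conversely, let $U$ take values in $K_N$, and put $J=\lceil r(U)\rceil$. Conditioning on $J$ and using (C.2) and (C.3), we get

$$G(r_-U)\le\log(r_++1)+G(JU)\le\log(r_++1)+\frac{\operatorname{Cap}(V)}{1-\epsilon}+\frac1{2\epsilon}.$$

Take $\epsilon=1/\log z_N$, and use (C.2) to replace $r_\pm$ by $r_N$. $\square$

### Appendix D: Proof of Theorem 2

We omit the index $N$ where possible.

**Step 1. Part (i).** For priors and alternatives in $\mathcal S(r_N)$, Lemmas 1 and 3 show that $\log B_\mu$ has mean $r_N^2/2-R_\mu(a)$ and variance $O(L)$.

If $g>1$, take the prior of Lemma 2(i). By Lemma 5 the mean is at least $[g-o(1)]L$ for all $a$, so the power tends to 1 uniformly.

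If $g<1$, take any test and the prior of Lemma 2(ii). By Lemmas 2(i) and 5, the mean is at most $[g+o(1)]L$ for some $a$. At this $a$, (A.4) and Chebyshev's inequality give $E_a\varphi\to0$.

**Step 2. Preparation for (ii) and (iii).** Let $\Delta$ denote any quantity that is

$$o(C)+O\big(\sqrt{(C+\log z)\log z}\big)$$

uniformly in the tests and alternatives considered. Then $\Delta=o(C+z)$ always, and $\Delta=o(C)$ if $C/\log z\to\infty$.

Let $r\sim z$, and let $\mathcal A$ be $\mathcal S(r)$ or $\mathcal B(r)$. Lemma 5 and (C.2) give $\operatorname{Cap}_N(\mathcal A)=C+\Delta$. Apply Lemma 4 with $\Gamma=\operatorname{Cap}_N(\mathcal A)+\log z$ and $x=\log z$. For every prior $\mu\ge\nu/2$ on $\mathcal A$, we obtain

$$\Pi_a\big(|\log B_\mu-\ell+R_\mu(a)|>\Delta\big)\le2/z,\qquad a\in\mathcal A. \tag{D.1}$$

**Step 3. Bound for an arbitrary test.** Let $r=z+O(1)$ and let $\varphi$ be a test. Take the prior $\mu_0$ on $\mathcal S(r)$ given by Lemma 2(ii). Put $\mu=(\mu_0+\nu)/2$, so that $B_\mu\ge B_{\mu_0}/2$. By Lemma 2(i), some $a\in\mathcal S(r)$ has $R_\mu(a)\ge C+\Delta$. For this $a$, relations (A.4), (D.1) and (A.2) give

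$$E_a\varphi\le\Phi\Big(\frac{r^2/2-L-C+\Delta}{\sigma(a)}\Big)+O(1/z),\qquad\sigma(a)\sim z. \tag{D.2}$$

With $r=z+t$ this is the upper bound in (ii).

By passing to subsequences, it suffices to treat the cases $C/z\to\infty$ and $C=O(z)$. In the first case the right side of (D.2) tends to 0, while $\beta^*(a)\to\Phi(t)$ by (A.2) and (A.3). Since $t$ is arbitrary, $S_N\to1$, and every sequence of tests attains (ii) and (iii).

From now on assume $C=O(z)$. Choose $r^2=z^2+C$. Then (D.2), (A.2) and (A.3) yield

$$S_N\ge\Phi\Big(\frac{C+\Delta}{2z}\Big)-\Phi\Big(-\frac{C+\Delta}{2z}\Big)-O(1/z). \tag{D.3}$$

**Step 4. The optimal test at near alternatives.** Let $r_1=z+z^{3/4}$. Take the prior $\mu_0$ on $\mathcal B(r_1)$ given by Lemma 2(i), and put $\mu=(\mu_0+\nu)/2$. Then $R_\mu\le C+\Delta$ on $\mathcal B(r_1)$. By (D.1),

$$\Pi_a(\log B_\mu<\ell-C-\Delta)\le2/z,\qquad a\in\mathcal B(r_1). \tag{D.4}$$

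Together with (A.2), this gives the lower bound in (ii).

By (A.3), the shortcoming of the Bayes factor test at $a\in\mathcal B(r_1)$ is at most

$$\Pi_a(L-\log z\le\ell<L+C+\Delta)+3/z .$$

If $\rho(a)<z-z^{3/4}$, this is $O(1/z)$ by Chebyshev's inequality. Otherwise $\sigma(a)\sim z$. Among intervals of a given length, the centered one has the largest normal probability. So (A.2) bounds the shortcoming by

$$2\Phi\Big(\frac{C+\Delta}{2z}\Big)-1+O(1/z). \tag{D.5}$$

**Step 5. Remote alternatives.** Every other $a\in\mathcal A_N$ has the form $ta_0$, with $t>1$ and $\rho(a_0)=r_1$. Let $b$ be the point of the net nearest to $a_0$. Since $\Gamma=O(z)$, (A.1) gives, for large $N$,

$$E_{a_0}\log\Lambda_b\ge r_1^2/2-144\Gamma\ge L+z^{7/4}.$$

The function $t\mapsto E_{ta_0}\log\Lambda_b$ is affine and is non-positive at $t=0$. Hence $E_a\log\Lambda_b\ge t(L+z^{7/4})$. Moreover, $\operatorname{Var}_a\log\Lambda_b\le cz^2$ and $\log B_\mu\ge\log\Lambda_b-c\Gamma$. Therefore

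$$\Pi_a\big(\log B_\mu<L+tz^{7/4}/2\big)=O(z^{-3/2}). \tag{D.6}$$

Thus (D.5) bounds the shortcoming on all of $\mathcal A_N$. Comparison with (D.3) proves (2.4). If $C/\log z\to\infty$, then $\Delta=o(C)$ and $2\Phi(C/2z)-1\asymp C/z$, which proves (2.5). $\square$

### Appendix E: Proofs of Corollary 1 and Theorem 3

**Proof of Corollary 1.** Conditioning on the nearest center of a covering gives

$$\operatorname{Cap}(rK)\le h(\epsilon)+r^2\epsilon^2/2. \tag{E.1}$$

Step 1 of Lemma 4 applies unchanged to Gaussian shifts, whose Hellinger affinity is $e^{-\|x-y\|^2/8}$. Hence

$$h(\sqrt{72\Gamma}/r)\le4\Gamma\quad\text{whenever }\Gamma\ge\max\{1,\operatorname{Cap}(rK)\}. \tag{E.2}$$

If $K$ is totally bounded, (E.1) gives $\operatorname{Cap}(rK)=o(r^2)$. If it is not, (E.2) gives $\liminf_{r\to\infty}\operatorname{Cap}(rK)/r^2>0$. Part (i) follows from Theorem 2(i), applied along a subsequence in the second case.

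By (2.4), $S_N\to0$ for all $\{\alpha_N\}\in\mathbb L$ if and only if $\operatorname{Cap}(rK)=o(r)$. For the necessity, take $z_N=N^{1/4}$ and use monotonicity in $r$.

Let $\delta>0$ be arbitrary. If $\epsilon^2h(\epsilon)\to0$, then (E.1) with $\epsilon^2=\delta/r$ gives $\limsup\operatorname{Cap}(rK)/r\le\delta/2$. Conversely, if $\operatorname{Cap}(rK)=o(r)$, then (E.2) with $\Gamma=\delta r$ gives $\limsup\epsilon^2h(\epsilon)\le288\delta^2$. This proves (ii). $\square$

**Proof of Theorem 3.** Suppose that $\sup_uS(\varphi,u)<y$. Let $K^{(j)}$ consist of those $u\in\mathcal U$ with $\|u\|_\infty\le j$ for which the shortcoming of $\varphi_N$ at $tu$ is at most $y$ for all $t$ and all $N\ge j$. These sets cover $\mathcal U$. By (2.4), each nonempty one satisfies $2\Phi(\lambda(K^{(j)})/2)-1\le y$. This proves the lower bound.

For the upper bound we may assume $\lambda^*(\mathcal U)<\infty$. For each $i\ge1$, write $\mathcal U=\bigcup_jK^{(ij)}$ with $\lambda(K^{(ij)})\le\lambda^*(\mathcal U)+1/i$. After subdivision, each $K^{(ij)}$ is uniformly bounded.

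Let $B^{(ij)}$ be the Bayes factor of Appendix D, Step 4, for $K^{(ij)}$. Set it equal to 1 for the finitely many $N$ for which it may be undefined. Reject when

$$B=\sum_{i,j\ge1}2^{-i-j}B^{(ij)}\ge1/\alpha_N .$$

This test has level $\alpha_N$. For fixed $i$ and $j$ we have $\log B\ge\log B^{(ij)}-O(1)$. Hence (D.4)–(D.6) give $S(\varphi,u)\le2\Phi(\lambda(K^{(ij)})/2)-1$ for $u\in K^{(ij)}$. Letting $i\to\infty$ completes the proof. $\square$

### Appendix F: Proof of Theorem 4

Let $U=(U_1<\dots<U_N)$ be the pooled order statistics. Let $\delta_i$ be the constant $d_k$ attached to the $i$-th smallest observation. Then

$$\Lambda_a=\Lambda_a(\delta,U)=\prod_i[1+\delta_ia(U_i)].$$

Under $\Pi_0$, the vector $\delta$ is uniformly distributed over its possible values and independent of $U$. Put $\bar\Lambda_a=E_0[\Lambda_a\mid\delta]$ and $\bar B_\mu=E_0[B_\mu\mid\delta]$. We use the rank test that rejects when $\bar B_\mu\ge1/\alpha$. In this appendix we write $\eta$ for $\eta_N$.

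**Step 1. The level.** If $P=Q$ is continuous, then $\bar B_\mu$ has mean 1. For non-increasing $b$, exchanging an $X$-label with a $Y$-label situated above it does not decrease $\Lambda_b(\delta,U)$. So in the dominance problem $\bar B_\mu$ is non-decreasing in each $X_i$. By the quantile coupling, its mean is at most 1 on $\mathbb P_0$.

**Step 2. A permutation bound.** For functions $f_i$ with values in $[1/6,9/2]$,

$$E_0\prod_if_i(\delta_i)\le c\prod_i\big[\eta f_i(\eta-1)+(1-\eta)f_i(\eta)\big]. \tag{F.1}$$

Indeed, the labels are independent Bernoulli($\eta$) variables conditioned to have sum $m$. The ratio of the left side of (F.1) to the product on the right is therefore a ratio of two probabilities of this sum being $m$.

The numerator refers to independent labels tilted by the $f_i$. Each has variance at least $\eta(1-\eta)/c$, so Fourier inversion bounds the numerator by $c(mn/N)^{-1/2}$. The denominator is binomial, and by Stirling's formula it is at least $(mn/N)^{-1/2}/c$.

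**Step 3. The loss due to ranking.** We claim that, for $a=tu$, any prior $\mu$ and $x\ge2$,

$$\Pi_a\big(\log B_\mu-\log\bar B_\mu>cA\big)\le ce^{-x},\qquad A=x\big[1+\|a\|_N^2\omega_N^2(u)\big]. \tag{F.2}$$

Put $a_1(y)=\sqrt N\int_0^{1/\sqrt N}a(y+w)\,dw$ and $a_2=a-a_1$. Then

$$\|a_2\|_\infty\le1,\qquad\|a_2\|\le t\,\omega_N(u),\qquad\|a_1'\|\le\sqrt N\,t\,\omega_N(u).$$

Let $\mathbb E$ be the set of $U$ whose empirical distribution function is uniformly within $\sqrt{x/N}$ of the identity, and which satisfy

$$\eta(1-\eta)\sum_ia_2^2(U_i)\le2\|a_2\|_N^2+x .$$

The Dvoretzky–Kiefer–Wolfowitz inequality (Massart (1990)) and Chernoff's bound give $\Pi_0(\mathbb E^c)\le2e^{-2x}+e^{-x}\le1/2$. By (F.1), $E_0[\Lambda_a\mid U]\le c$, so $\Pi_a(\mathbb E^c)\le ce^{-x}$.

Let $U,U'\in\mathbb E$. Then $|U_i-U_i'|\le2\sqrt{x/N}$, and each point lies strictly between $U_i$ and $U'_i$ for at most $2\sqrt{xN}$ indices $i$. By the Cauchy–Schwarz inequality, $\sum_i[a_1(U_i)-a_1(U'_i)]^2\le4x\|a_1'\|^2$. Consequently,

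$$\eta(1-\eta)\sum_i[a(U_i)-a(U'_i)]^2\le cA .$$

Apply (F.1) with $f_i(d)=[1+da(U_i)]^2/[1+da(U_i')]$. The $i$-th factor on the right is at most $1+2\eta(1-\eta)[a(U_i)-a(U'_i)]^2$. So the average over $\delta$ of $\Lambda_a^2(\delta,U)/\Lambda_a(\delta,U')$ is at most $e^{cA}$.

Now let $U'$ be an independent vector of uniform order statistics. By Jensen's inequality,

$$1/\bar\Lambda_a\le2E\big[1/\Lambda_a(\delta,U')\mid\delta,\ U'\in\mathbb E\big].$$

Therefore $E_a[\Lambda_a/\bar\Lambda_a;\,U\in\mathbb E]\le e^{cA}$. We also have

$$E_a\Big[\frac{B_\mu}{\bar B_\mu}\cdot\frac{\bar\Lambda_a}{\Lambda_a}\Big]=E_0\Big[B_\mu\frac{\bar\Lambda_a}{\bar B_\mu}\Big]=1 .$$

Markov's inequality, applied to these two bounds, gives (F.2).

**Step 4. Conclusion.** Only attainability needs proof, and we use the priors of Appendix D. For $\rho(a)=O(z)$ we have $\|a\|_N^2\omega_N^2=O(z^2/\sqrt N)=o(z)$. Let $x\to\infty$ slowly in (F.2). Replacing $B_\mu$ by $\bar B_\mu$ then lowers the logarithm by at most $o(z)$, with probability tending to 1 uniformly. Hence Step 1 of Appendix D is unaffected, and the bounds of its Step 4 change by $o(1)$.

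Under the additional assumption take $x=\log z$. The loss is then $o(C)$ with probability $1-O(1/z)$, so (D.5) is preserved.

For a remote alternative $a=ta_0$, the bound $\|a\|_N\le\sqrt N$ gives $\|a\|_N^2\omega_N^2=O(\|a\|_N)=O(tz)$. With $x=\log z$, the loss is $O(tz\log z)$ with probability $1-O(1/z)$. This is smaller than the margin in (D.6). $\square$

### Appendix G: Proofs of Theorems 5, 6 and 7

**G.1. Proof of Theorem 5.** Define $J$ by $Mz^2=2sJ^{2s+1}/(2s+1)$. Then (3.1) states that $C_N\sim sJ$. We use Shannon's water-filling argument.

*Upper bound.* Let $X$ take values in $zK$. Put $\tau_k=EX_k^2$ and $w_k=k^{2s}-1$. Then

$$\tau_1\le z^2,\qquad\sum_{k\ge2}w_k\tau_k\le Mz^2, \tag{G.1}$$

and $G(X)\le\frac12\sum_k\log(1+\tau_k)$. For $\tau\ge0$ and $y>0$,

$$\log(1+\tau)\le y\tau+(y-1-\log y)\mathbf 1(y<1).$$

Use this with $y=w_k/J^{2s}$ for $k\ge2$. We get

$$2G(X)\le\log(1+z^2)+\frac{Mz^2}{J^{2s}}+[1+o(1)]\,J\int_0^1(x^{2s}-1-2s\log x)\,dx=[2s+o(1)]J .$$

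*Lower bound.* Fix $\epsilon\in(0,1)$. Let $X$ have independent centered normal coordinates with variances $\tau_k=(1-\epsilon)[(J/k)^{2s}-1]$ for $\epsilon J\le k\le J$, and let its other coordinates vanish. The $\tau_k$ are bounded.

The sum $\sum w_kX_k^2$ has mean at most $(1-\epsilon)Mz^2$ and variance $O(J^{4s+1})=o(z^4)$. Bernstein's inequality for trigonometric polynomials and a union bound give $\|X\|_\infty=O_P(\sqrt{J\log J})=o_P(z)$. Hence, on an event $\mathbb E$ of probability tending to 1, adding the first coordinate $(z^2-\|X\|^2)^{1/2}$ to $X$ produces an element of $zK$.

Adding a coordinate does not decrease the information. Conditioning on whether $\mathbb E$ occurs, we obtain

$$\frac12\sum_k\log(1+\tau_k)=G(X)\le\log2+C_N+\frac12E[\|X\|^2;\mathbb E^c].$$

The last term is $o(J)$, because $E\|X\|^4=O(J^2)$. Divide by $J$, let $N\to\infty$, and then let $\epsilon\to0$. This gives $\liminf C_N/J\ge s$ and proves (3.1).

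Statements (i)–(iii) now follow from Theorem 2. In case (i) every sequence of tests attains the limit. For $s\ge1/2$, Parseval's identity gives

$$\omega_N^2(u)\le c\sum_ku_k^2\min\{1,k^2/N\}\le cN^{-\min\{s,1\}}\sum_kk^{2s}u_k^2, \tag{G.2}$$

so Theorem 4 applies. For $s>1/2$ its additional condition holds, since $z^2=o(N)$ and $2-2\min\{s,1\}<2/(2s+1)$. $\square$

**G.2. Proof of Theorem 6.** (i) The set of directions in question is separable in the norm $(\sum_kku_k^2)^{1/2}$. For each $i$, it is thus a countable union of uniformly bounded sets $K^{(ij)}$ of diameter at most $1/i$ in this norm.

Capacity is translation invariant. After subtracting one element of $K^{(ij)}$, the constraints (G.1) hold with $s=1/2$ and $M=i^{-2}$. The upper bound in G.1 gives $\lambda(K^{(ij)})\le1/i$. By (G.2), each $K^{(ij)}$ satisfies the assumptions of Theorem 4. The mixture in the proof of Theorem 3, formed from the rank versions of the $B^{(ij)}$, is the required test.

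(ii) We use the following observation. A set $\{x_0\pm x_1\pm\dots\pm x_q\}$, with $x_1,\dots,x_q$ orthogonal and of norm at least 1, has capacity at least $c_0q$. Here $c_0>0$ is the information between a random sign and its sum with a standard normal variable.

Let $\psi(x)=\sin(2\pi x)\mathbf 1(0\le x\le1)$ and fix $l\ge1$. For a sequence of signs $\zeta=(\zeta_{jk})$, put

$$v_\zeta(x)=\sum_{j\ge l}2^{(l-j)/2}\sum_{k=0}^{2^j-1}\zeta_{jk}\,\psi(2^jx-k).$$

This function has mean 0 and satisfies $\|v_\zeta\|_\infty\le4$ and $v_\zeta(2^{-l-2})=\pm1$. It is Hölder continuous with exponent $1/2$, since $\sum_j2^{-j/2}\min\{1,2^jy\}\le c\sqrt y$. The direction $u_\zeta=v_\zeta/\|v_\zeta\|$ depends continuously on $\zeta$ in the product topology.

Take any countable covering of the Hölder directions. By Baire's theorem, the closure of one member $K$ contains $u_\zeta$ for all $\zeta$ in some cylinder set. The corresponding functions $zv_\zeta/4$ have the form $ru_\zeta$ with $r\le z$.

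Let $j$ be the largest integer with $z2^{l/2-j}/(4\sqrt2)\ge1$. For large $z$, the signs at level $j$ are free in the cylinder. Varying only these signs gives a set as in the observation above, with $q=2^j\ge z2^{l/2}/12$. By (C.4), $\lambda(K)\ge c_02^{l/2}/12$. Since $l$ is arbitrary, $\lambda^*=\infty$, and Theorem 3 applies. $\square$

**G.3. Proof of Theorem 7.** We use the antichain construction familiar from entropy bounds for monotone functions; cf. Gao and Wellner (2007).

Divide $[0,1]^p$ into $k^p$ equal cubes, where $k=\lfloor z^{2/p}\rfloor$. Group them into layers by the sum of their indices. A middle layer contains at least $k^{p-1}/p$ cubes. Let $v=1$ below this layer and $v=-1$ above it. Split the layer into fixed pairs of cubes, and give $v$ the values $1$ and $-1$ on each pair, in either order. If one cube is left over, put $v=1$ there.

All these functions are non-increasing and have the same mean $\bar v=O(1/k)$. For large $N$, the functions $(v-\bar v)/\sqrt{1-\bar v^2}$ therefore belong to $K$. After multiplication by $z$ they form a set as in G.2, with $q\ge\lfloor k^{p-1}/(2p)\rfloor$ and $\|x_i\|\ge zk^{-p/2}\ge1$.

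Hence $\liminf_NC_N/z_N^{2-2/p}>0$, and (2.4) gives both assertions. $\square$
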